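\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{GLOBAL FLUCTUATIONS AND CONTAINER SHAPE IN NON-EQUILIBRIUM DIFFUSIVE SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stationary fluctuations of the total conserved quantities of a diffusive system with $M$ fields, kept at a distance $\epsilon$ from equilibrium by its reservoirs. Garrido found that between parallel plates these fluctuations depart from local equilibrium only at order $\epsilon^2$, although the correlations do so at order $\epsilon$. We ask when this cancellation takes place. We obtain the first-order excess for any smooth container and any boundary data, and we prove that the remainder is $O(\epsilon^2)$. Among the smooth bounded domains of $\mathbb R^d$, the first-order excess vanishes for all models and all boundary data if and only if the domain is a ball. Periodic directions with straight walls add only the plates and the round cylinders to the list. In any other such container, two coupled modes can be driven to an excess of order $\epsilon$ for all but finitely many ratios of their diffusivities. For concentric spheres and for rectangular boxes this holds for every ratio different from one, which gives a necessary and sufficient condition for a model to obey the $\epsilon^2$ law in all containers. Finally, we show that fluctuations measured at two times characterize plates, round cylinders and balls with no exceptional ratios and no straightness assumption.
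\end{abstract}
\maketitle

\section{Introduction}

A diffusive system in contact with unequal reservoirs looks, around each point, like a system at equilibrium. Its stationary state is nevertheless not a product of local equilibrium states, because distant points are weakly correlated \cite{Spohn,OZS}. These correlations extend over the whole sample, so they contribute to the variance of the total energy or particle number at the same order in the system size as the local terms. Global fluctuations are therefore a simple test of local equilibrium, and they have been used in this way for hard disks \cite{Pozo} and for stochastic chains \cite{LY}.

Fluctuating hydrodynamics and the Macroscopic Fluctuation Theory \cite{MFT} describe the effect in terms of the transport coefficients. Let $\epsilon$ measure the mismatch between the reservoirs. With one conserved field the long-range part starts at order $\epsilon^2$. This was first seen in solvable models \cite{Spohn,DLS}, and Bodineau and Derrida have obtained it for the whole large deviation functional in general domains \cite{BD}. Saha and Sadhu showed that a bulk drive can lower the order to $\epsilon$ \cite{SS}. For several fields there are results on particular boundary-driven models \cite{multi} and on mixtures driven in the bulk \cite{MKKT}.

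The closest work to ours is Garrido's \cite{Garrido}. He considered general Diffusive Systems with an equilibrium reference state (DSe) and $M$ fields, and he proved two theorems within a formal expansion in $\epsilon$. The first says that the excess of the correlations over local equilibrium has no term of order $\epsilon$ when $M=1$. For $M>1$ such a term is in general present. The second says that its space integral vanishes, for every DSe, between parallel plates with uniform reservoirs. Lin and Young had already noted that exchanging the two ends of a chain forces a quadratic response of the energy variance \cite{LY}. Neither argument decides whether the $\epsilon^2$ law for global fluctuations is a property of diffusive systems or a property of the plates.

We show that it depends on the shape of the container, and that very few shapes have it. The proof connects the question with overdetermined boundary value problems. We use the moving plane method of Alexandrov and Serrin \cite{Serrin} and Savo's description of the domains with constant heat flow \cite{Savo}. Related symmetry theorems for the heat flux are found in \cite{parabolic}. Our contribution is the formula for the first-order excess in a general container, its reduction to problems of this kind, and the resulting classifications of containers and of models.

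Section II defines the model and the containers. Section III derives an exact expression for the correlation excess and its first order. Section IV gives the global fluctuations in any container and proves the main result, Theorem 2. Section V treats concentric spheres and boxes and classifies the models. Section VI studies fluctuations at two times, and Section VII works out a particle model. Three appendices contain the error estimate and two properties of the heat equation.

\section{The model}

We take the DSe of Ref.~\cite{Garrido}. There are $M$ conserved fields $\phi_\alpha(x,t)$ and an entropy density $s(\phi)$ with negative definite Hessian $S$. The conjugate potentials are $\mu_\alpha=-\partial s/\partial\phi_\alpha$ and the susceptibility is $\chi=\partial\phi/\partial\mu=-S^{-1}$. The dynamics is
\begin{equation}
\partial_t\phi+\nabla\cdot J=0,\qquad J=-L(\mu)\nabla\mu+\sqrt{2L(\mu)/\Omega}\;\psi ,\label{lan}
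\end{equation}
where $L$ is a symmetric positive definite matrix, $\psi$ is a unit white noise and $\Omega\to\infty$. The functions $s$ and $L$ are smooth near an equilibrium state $\mu_{eq}$. The deterministic current is $g\nabla\phi$ with $g=LS$.

Space is $\mathbb R^k\times\mathbb T^{d-k}$ with $1\le k\le d$, so $d-k$ directions are periodic. A {\it container} $\Lambda$ is a bounded connected open set with $C^\infty$ boundary and outward normal $n$. We distinguish two classes.
\begin{itemize}
\item $\Lambda$ is {\it straight} if $\Lambda=\Sigma\times\mathbb T^{d-k}$ with $\Sigma\subset\mathbb R^k$. When there are no periodic directions, every container is straight.
\item $\Lambda$ is {\it round} if, after unfolding the periodic directions, its components are congruent to $B^m\times\mathbb R^{d-m}$, where $B^m$ is a ball of $\mathbb R^m$. These are the plates ($m=1$), the round cylinders ($1<m<d$) and the balls ($m=d$).
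\end{itemize}
A straight container is round exactly when $\Sigma$ is a ball. The geometry of Ref.~\cite{Garrido} is the straight case with $k=1$.

The reservoirs impose $\mu=\mu_{eq}+\epsilon h$ on $\partial\Lambda$, where the components of $h$ are arbitrary smooth functions. We also write $h$ for their harmonic extension to $\Lambda$. The stationary profile solves $\nabla\cdot(L(\mu^*)\nabla\mu^*)=0$, and for small $\epsilon$ it is $\mu^*=\mu_{eq}+\epsilon h+O(\epsilon^2)$ (Appendix I). We will also use rectangular boxes, with $h$ harmonic and smooth on the closed box. Everything up to and including Theorem 1 applies to them.

It is convenient to use normal modes. A constant linear map $\phi\to U\phi$ gives $\mu\to(U^T)^{-1}\mu$, $\chi\to U\chi U^T$ and $L\to ULU^T$. Both matrices are positive definite, so we can choose $U$ such that
\begin{equation}
\chi_{ab}(\mu_{eq})=\delta_{ab},\qquad L_{ab}(\mu_{eq})=D_a\delta_{ab}.\label{modes}
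\end{equation}
The indices $a,b,c$ always refer to such a basis. The diffusivities $D_a>0$ are the eigenvalues of $-g$.

The nonlinearity will enter only through
\begin{equation}
\Gamma_{\alpha\beta\gamma}=\left(\frac{\partial L_{\alpha\gamma}}{\partial\mu_\beta}-\frac{\partial L_{\beta\gamma}}{\partial\mu_\alpha}\right)_{\mu_{eq}},\qquad H_{\alpha\beta}(x)=\sum_\gamma\Gamma_{\alpha\beta\gamma}h_\gamma(x).\label{Gam}
\end{equation}
We say that two modes $a,b$ are {\it coupled} if $\Gamma_{abc}\ne0$ for some $c$. In that case the choice of $h$ lets $H_{ab}$ be any harmonic function that is smooth on $\bar\Lambda$. Coupled modes occur with any ratio $D_a/D_b=\theta^2$. An example is $s=-|\phi|^2/2$, $\mu_{eq}=0$ and $L=\mathrm{diag}(\theta^2e^{\mu_2},1)$.

\section{Equal-time correlation functions}

In the weak noise limit the two-body correlations are those of the field $\xi=\sqrt\Omega\,(\phi-\phi^*)$ evolving by the linearization of (\ref{lan}). With $\eta=\chi^{-1}\xi$, which vanishes on $\partial\Lambda$,
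\begin{equation}
\partial_t\xi=\nabla\cdot\left[L\nabla\eta+\vec A\eta-\sqrt{2L}\,\psi\right],\qquad \vec A_{\alpha\beta}=\sum_\gamma\frac{\partial L_{\alpha\gamma}}{\partial\mu_\beta}\nabla\mu^*_\gamma .\label{lin}
\end{equation}
All coefficients are evaluated at $\mu^*(x)$. All our statements are about this Gaussian theory.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\Lambda)$. For $M$-component functions that vanish on $\partial\Lambda$ we define
\begin{equation}
\mathcal E(f,\eta)=\sum_{\alpha\beta}\int_\Lambda dx\,L_{\alpha\beta}\nabla f_\alpha\cdot\nabla\eta_\beta,\qquad
\mathcal B(f,\eta)=\sum_{\alpha\beta}\int_\Lambda dx\,\nabla f_\alpha\cdot\vec A_{\alpha\beta}\,\eta_\beta .
\end{equation}
Given $f\in L^2$, let $f_t$ solve the adjoint equation
\begin{equation}
(\partial_tf_t,\chi\eta)=-\mathcal E(f_t,\eta)-\mathcal B(f_t,\eta)\quad\forall\,\eta,\qquad f_0=f,\label{adj}
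\end{equation}
with zero boundary values. For small $\epsilon$ it decays exponentially (Appendix I). The solution of (\ref{lin}) is
\begin{equation}
(f,\xi_t)=(f_t,\xi_0)+\int_0^tdr\,\bigl(\nabla f_{t-r},\sqrt{2L}\,\psi_r\bigr),\label{mild}
\end{equation}
so the stationary covariance of $(f,\xi)$ and $(\tilde f,\xi)$ is $C(f,\tilde f)=2\int_0^\infty dt\,\mathcal E(f_t,\tilde f_t)$. Following \cite{Garrido} we split it into a local equilibrium part and an excess,
\begin{equation}
C(f,\tilde f)=(f,\chi\tilde f)+\bar C(f,\tilde f).
\end{equation}
By (\ref{adj}), the time derivative of $(f_t,\chi\tilde f_t)$ is $-2\mathcal E(f_t,\tilde f_t)-\mathcal B(f_t,\tilde f_t)-\mathcal B(\tilde f_t,f_t)$. Integrating it we obtain the exact expression
\begin{equation}
\bar C(f,\tilde f)=-\int_0^\infty dt\left[\mathcal B(f_t,\tilde f_t)+\mathcal B(\tilde f_t,f_t)\right].\label{exact}
\end{equation}

Near equilibrium $\vec A_{ab}=\epsilon\nabla\beta_{ab}+O(\epsilon^2)$, where $\beta_{ab}=\sum_c(\partial L_{ac}/\partial\mu_b)_{\mu_{eq}}h_c$ is harmonic. Let $\bar C^{(1)}$ be the right side of (\ref{exact}) with $\vec A$ replaced by $\nabla\beta$ and with the evolution (\ref{adj}) taken at $\epsilon=0$. We prove in Appendix I that
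\begin{equation}
\bigl|\bar C(f,\tilde f)-\epsilon\,\bar C^{(1)}(f,\tilde f)\bigr|\le K\epsilon^2\|f\|\,\|\tilde f\| .\label{err}
\end{equation}
Here and below $K$ and $\gamma_0$ denote positive constants that do not depend on $\epsilon$ or on time.

Let $f$ have the single component $f_a=F$, and let $\tilde f$ have the single component $\tilde f_b=G$. Write $F_t=e^{t\nabla^2}F$ for the Dirichlet heat flow. Then
\begin{equation}
\bar C^{(1)}_{ab}(F,G)=-\int_0^\infty dt\int_\Lambda dx\left[G_{D_bt}\nabla\beta_{ab}\cdot\nabla F_{D_at}+F_{D_at}\nabla\beta_{ba}\cdot\nabla G_{D_bt}\right].
\end{equation}
Since $\beta_{ab}$ is harmonic, $\nabla\beta_{ab}\cdot\nabla(F_{D_at}G_{D_bt})$ has zero integral. Using $\beta_{ab}-\beta_{ba}=H_{ab}$ we get
\begin{equation}
\bar C^{(1)}_{ab}(F,G)=\int_0^\infty dt\int_\Lambda dx\,F_{D_at}\,\nabla H_{ab}\cdot\nabla G_{D_bt}.\label{C1}
\end{equation}
The vector $\nabla H_{ab}$ is the source $\vec a^{(1)}_{ab}$ of the first-order equation in \cite{Garrido}, and (\ref{C1}) solves that equation in any container. For $M=1$ we have $\Gamma=0$, which gives Garrido's first theorem.

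\section{Global fluctuations near the equilibrium: two theorems}

The excess in the covariance of the space averages of the fields $a$ and $b$ is
\begin{equation}
\Delta^{neq}_{ab}=\frac1{|\Lambda|^2}\,\bar C_{ab}(1,1).
\end{equation}
Let $u_t=e^{t\nabla^2}1$. If $\tau$ is the exit time from $\Lambda$ of a Brownian particle with generator $\nabla^2$ started at $x$, then $u_t(x)=P_x(\tau>t)$. For a harmonic function $H$ we define
\begin{equation}
Q_H(t,t')=\int_\Lambda dx\,u_t\,\nabla H\cdot\nabla u_{t'},\qquad I_\theta[H]=\int_0^\infty dt\,Q_H(\theta^2t,t).\label{QI}
\end{equation}
By (\ref{err}) and (\ref{C1}), the coefficient of $\epsilon$ in $\Delta^{neq}_{ab}$ is $I_\theta[H_{ab}]/(D_b|\Lambda|^2)$, with $\theta^2=D_a/D_b$. Because $\nabla H\cdot\nabla(u_tu_{t'})$ has zero integral,
\begin{equation}
Q_H(t,t')=-Q_H(t',t),\qquad I_{1/\theta}[H]=-\theta^2I_\theta[H],\qquad I_1[H]=0.\label{sym}
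\end{equation}

The functional $I_\theta$ has a probabilistic form. Antisymmetry and an integration by parts give
\begin{equation}
2Q_H(t,t')=\int_\Lambda dx\,H\left(u_{t'}\,\partial_tu_t-u_t\,\partial_{t'}u_{t'}\right).\label{green}
\end{equation}
Let $\tau'$ be an independent copy of $\tau$ and put
\begin{equation}
p_\theta(x)=P_x(\tau'<\theta^2\tau).
\end{equation}
This is the probability that, of two particles released at $x$ with diffusivities $D_a$ and $D_b$, particle $a$ reaches the wall first. The density of $\tau$ is $-\partial_tu_t$. Therefore, when we integrate (\ref{green}) along the ray $(\theta^2t,t)$, its two terms give $-p_\theta/\theta^2$ and $1-p_\theta$. We have proved:

\begin{itemize}
\item {\bf Theorem 1: For any DSe, any container or box and any boundary data,} $\Delta^{neq}_{ab}=\epsilon\,\Delta^{(1)}_{ab}+O(\epsilon^2)$, {\bf where}
\begin{equation}
|\Lambda|^2\Delta^{(1)}_{ab}=\frac{I_\theta[H_{ab}]}{D_b}=\frac{D_a+D_b}{2D_aD_b}\int_\Lambda dx\,H_{ab}(x)\left[\frac{\theta^2}{1+\theta^2}-p_\theta(x)\right],\quad\theta^2=\frac{D_a}{D_b}.\label{main}
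\end{equation}
\end{itemize}

The constant $\theta^2/(1+\theta^2)$ is the value that $p_\theta$ would take if the exit times were exponential. For two coupled modes, the $\epsilon^2$ law thus requires the deviation from this value to be orthogonal to all harmonic functions. Our main result says that this is a rigid condition.

\begin{itemize}
\item {\bf Theorem 2: A straight container has $\Delta^{neq}=O(\epsilon^2)$ for all DSe and all boundary data if and only if it is round. In particular, the ball is the only smooth bounded domain of $\mathbb R^d$ with this property.} More precisely:

(i) In any round container, $\Delta^{neq}=O(\epsilon^2)$ for all DSe and all $h$.

(ii) If $\Lambda$ is straight and not round, there is a finite set $E(\Lambda)\subset(0,\infty)$ with the following property. Whenever two modes $a,b$ of a DSe are coupled and $\sqrt{D_a/D_b}\notin E(\Lambda)$, there are boundary data with $\Delta^{(1)}_{ab}\neq0$.
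\end{itemize}

We first prove (i). In a round container $u_t$ depends only on the distance $r$ to the central plane, axis or point. If $R$ is the radius, then
\begin{equation}
Q_H(t,t')=\int_0^Rdr\,u_t(r)\,\partial_ru_{t'}(r)\,\Phi(r),\label{flux}
\end{equation}
where $\Phi(r)$ is the flux of $\nabla H$ through the level set of radius $r$. This level set bounds a region inside $\Lambda$, so $\Phi=0$ and $Q_H=0$. The case of plates with uniform reservoirs is Garrido's second theorem.

To prove (ii) we study $I_\theta$ when one mode is much slower than the other. We use two standard facts about a smooth container. First, $u_t$ is smooth on $\bar\Lambda$ for $t>0$, and \cite{PDE}
\begin{equation}
0\le u_t\le Ke^{-\gamma_0t},\qquad|\nabla u_t|\le Kt^{-1/2}e^{-\gamma_0t}.\label{grad}
\end{equation}
Second, for any $F$ smooth on $\bar\Lambda$ \cite{vdBG},
\begin{equation}
\int_\Lambda dx\,(1-u_t)F=2\sqrt{\frac t\pi}\int_{\partial\Lambda}dS\,F+O(t),\qquad t\to0 .\label{content}
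\end{equation}
In particular $\int_\Lambda(1-u_t)\le K\sqrt t$ for all $t>0$.

The integral of $\nabla H\cdot\nabla u_{t'}$ is zero, so we may replace $u_t$ by $u_t-1$ in (\ref{QI}). On the boundary $\nabla u_{t'}$ is normal. Hence
\begin{equation}
\lim_{t\to0}\frac{Q_H(t,t')}{\sqrt t}=-\frac2{\sqrt\pi}\int_{\partial\Lambda}dS\,\partial_nH\,\partial_nu_{t'} ,\label{Qlim}
\end{equation}
and also $|Q_H(\theta^2t,t)|\le K\theta\,e^{-\gamma_0t}$ for all $\theta,t>0$. By dominated convergence,
\begin{equation}
\lim_{\theta\to0}\frac{I_\theta[H]}{\theta}=-\int_{\partial\Lambda}dS\,\partial_nH\,\partial_nv,\qquad v=\frac2{\sqrt\pi}\int_0^\infty dt\,\sqrt t\,u_t=(-\nabla^2)^{-3/2}\,1 .\label{small}
\end{equation}
The power is that of the Dirichlet Laplacian in the spectral sense.

In a straight container $v$ coincides with the corresponding function of $\Sigma$. We prove in Appendix II that $\partial_nv$ can be constant on $\partial\Sigma$ only if $\Sigma$ is a ball. So, if $\Lambda$ is not round, there is a smooth function $j$ on $\partial\Lambda$ with $\int j\,dS=0$ and $\int j\,\partial_nv\,dS\neq0$. Since $\Lambda$ is connected, the Neumann problem $\nabla^2H=0$, $\partial_nH=j$ has a smooth solution. For this $H$, eq.~(\ref{small}) shows that $I_\theta[H]\ne0$ for all small $\theta$. By (\ref{sym}) the same is true for all large $\theta$.

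It remains to control the intermediate values. For $\mathrm{Re}\,\rho>0$ the spectral theorem defines $u_{\rho t}$ as a holomorphic function of $\rho$ with values in $L^2$ and norm at most $|\Lambda|^{1/2}$. Then $|Q_H(\rho t,t)|\le Kt^{-1/2}e^{-\gamma_0t}$ by (\ref{grad}), so $I_\theta[H]$ is holomorphic in $\rho=\theta^2$ on this half-plane. It is not identically zero, and its positive zeros lie in a compact subinterval of $(0,\infty)$. They are therefore finite in number, and we call this set $E(\Lambda)$. For coupled modes we can choose $h$ so that $H_{ab}=H$, and (ii) follows from Theorem 1. Finally, coupled modes exist for every $\theta$, so (i) and (ii) give the equivalence stated in the theorem.

\section{Concentric spheres and rectangular boxes}

By (\ref{sym}) the set $E(\Lambda)$ always contains $\theta=1$. In two common geometries we can show that no other ratio is exceptional.

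\begin{itemize}
\item {\bf Theorem 3: Let $a,b$ be coupled modes with $D_a\ne D_b$.}

{\bf (i)} Let $\Lambda=\{r_0<|x|<r_1\}\subset\mathbb R^3$, with a uniform reservoir on each sphere, and let $\delta H=H_{ab}(r_1)-H_{ab}(r_0)$. Then $\Delta^{(1)}_{ab}$ has the sign of $(D_a-D_b)\,\delta H$. It vanishes only if $\delta H=0$.

{\bf (ii)} In any rectangular box of dimension $d\ge2$ there are boundary data with $\Delta^{(1)}_{ab}\ne0$.

{\bf Moreover, for $d\ge2$ a DSe has $\Delta^{neq}=O(\epsilon^2)$ for all containers and all boundary data if and only if}
\begin{equation}
\sum_\sigma\left(g_{\alpha\sigma}\Gamma_{\sigma\beta\gamma}-g_{\beta\sigma}\Gamma_{\alpha\sigma\gamma}\right)=0\qquad\forall\,\alpha,\beta,\gamma ,\label{crit}
\end{equation}
{\bf with $g$ evaluated at equilibrium.}
\end{itemize}

\subsection{Concentric spheres}

Put $\ell=r_1-r_0$. The function $H=H_{ab}$ is radial, and the flux of its gradient through every sphere is $\Phi=4\pi r_0r_1\delta H/\ell$. Unlike in (\ref{flux}), this flux need not vanish.

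In Appendix III we show that $u_t(r)$ first increases and then decreases. Each value $c\in(0,\max u_t)$ is thus taken at two radii $r_-(c)<r_+(c)$. We also prove there that
\begin{equation}
r_-<r_+,\quad u_t(r_-)=u_t(r_+)>0,\quad t'>t\quad\Longrightarrow\quad u_{t'}(r_-)>u_{t'}(r_+).\label{cross}
\end{equation}
Using $c=u_t(r)$ as the variable on each branch,
\begin{equation}
Q_H(t,t')=-\Phi\int_{r_0}^{r_1}dr\,u_{t'}\,\partial_ru_t=-\Phi\int_0^{\max u_t}dc\,\bigl[u_{t'}(r_-(c))-u_{t'}(r_+(c))\bigr].
\end{equation}
For $t<t'$ the last integral is positive. Together with (\ref{sym}), this shows that $I_\theta[H]$ has the sign of $(\theta-1)\delta H$, which is (i).

The limit (\ref{small}) is explicit here. The function $ru_t(r)$ solves the one-dimensional heat equation, so
\begin{equation}
r\,v(r)=\frac{2\ell^3}{\pi^4}\sum_{m=1}^\infty\frac{r_0-(-1)^mr_1}{m^4}\,\sin\frac{m\pi(r-r_0)}{\ell},
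\end{equation}
and
\begin{equation}
\lim_{\theta\to0}\frac{I_\theta[H]}\theta=-\Phi\,[v'(r_0)+v'(r_1)]=-\frac{6\zeta(3)}{\pi^2}\,\ell^2(r_0+r_1)\,\delta H .
\end{equation}
For a thin shell this is of order $\ell/r_0$ per unit volume. The result for plates is recovered only in the limit of zero curvature.

\subsection{Boxes}

Let $\Lambda=\prod_{i=1}^d(0,\ell_i)$. We test (\ref{main}) with harmonic functions that concentrate on an edge, a device taken from corner scattering \cite{BPS}:
\begin{equation}
H_\kappa=\mathrm{Re}\,\exp\left[-\kappa e^{-i\pi/4}(x_1+ix_2)\right],\qquad|H_\kappa|\le e^{-\kappa(x_1+x_2)/\sqrt2}.
\end{equation}
By Brownian scaling, as $\kappa\to\infty$ the probability $p_\theta(x_1/\kappa,x_2/\kappa,x_3,\dots,x_d)$ tends to the corresponding probability for the quadrant $x_1,x_2>0$. The latter depends only on the angle $\varphi$ measured from the diagonal, and we call it $\hat p_\theta(\varphi)$. Dominated convergence and $\int_0^\infty dr\,r\exp(-re^{i\varphi})=e^{-2i\varphi}$ give
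\begin{equation}
\lim_{\kappa\to\infty}\kappa^2\int_\Lambda dx\,H_\kappa\left[p_\theta-\frac{\theta^2}{1+\theta^2}\right]=\ell_3\cdots\ell_d\int_{-\pi/4}^{\pi/4}d\varphi\,\cos2\varphi\left[\hat p_\theta(\varphi)-\frac{\theta^2}{1+\theta^2}\right].\label{edge}
\end{equation}

We now find the sign of the last bracket. The exit time from the quadrant satisfies $1/\tau=2\max(Z_1^2/x_1^2,Z_2^2/x_2^2)$ in law, with $Z_1,Z_2$ independent standard Gaussians. In polar coordinates for $(Z_1,Z_2)$ this reads $1/\tau=XY$. Here $X=(Z_1^2+Z_2^2)/2$ is a unit exponential variable, and $Y>0$ is a non-constant function of the polar angle, independent of $X$. Let $(X',Y')$ be an independent copy. Then
\begin{equation}
\hat p_\theta=P(XY<\theta^2X'Y')=\left\langle\frac{\theta^2Y'}{Y+\theta^2Y'}\right\rangle .
\end{equation}
Symmetrizing in $Y$ and $Y'$ we find
\begin{equation}
\hat p_\theta-\frac{\theta^2}{1+\theta^2}=\frac{\theta^2(1-\theta^2)}{2(1+\theta^2)}\left\langle\frac{(Y-Y')^2}{(Y+\theta^2Y')(Y'+\theta^2Y)}\right\rangle .
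\end{equation}
The average is strictly positive, and so is $\cos2\varphi$ inside the range of (\ref{edge}). Hence, for each $\theta\ne1$, $I_\theta[H_\kappa]\ne0$ when $\kappa$ is large. This is (ii).

\subsection{The condition on the model}

Equation (\ref{crit}) is covariant under $\phi\to U\phi$. In normal modes it reads $(D_a-D_b)\Gamma_{abc}=0$. If it holds, then for each pair of modes either $H_{ab}=0$ or $\theta=1$, and so $\Delta^{(1)}=0$.

If it fails, (ii) gives a box and a harmonic $h$ for which the integral in (\ref{main}) is not zero. Exhaust the box by an increasing sequence of smooth containers and keep $h$ fixed. The exit times converge almost surely and $P_x(\tau'=\theta^2\tau)=0$, so $p_\theta$ converges pointwise. The integral is therefore non-zero in some smooth container. This completes the proof of Theorem 3.

\section{Fluctuations at two times}

The exceptional ratios and the straightness assumption both disappear if we follow the space averages in time. We compare two preparations of the system, each evolving by (\ref{lin}). In the first, $\xi_0$ has the stationary covariance $C$. In the second, it has the local equilibrium covariance $\chi(\mu^*(x))\delta(x-z)$. In each we measure the covariance between the space average of $\xi_a$ at time $t$ and that of $\xi_b$ at time $t'$. Let $\Delta^{neq}_{ab}(t,t')$ be the first result minus the second, so that $\Delta^{neq}_{ab}(0,0)=\Delta^{neq}_{ab}$.

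The noise terms of (\ref{mild}) cancel in the difference, which is therefore $\bar C$ evaluated on the evolved test functions. These differ from their values at $\epsilon=0$ by $O(\epsilon)$ in $L^2$, by eq.~(\ref{stab}) below. From (\ref{err}) and (\ref{C1}),
\begin{equation}
|\Lambda|^2\Delta^{neq}_{ab}(t,t')=\epsilon\int_0^\infty dr\,Q_{H_{ab}}\bigl(D_a(t+r),D_b(t'+r)\bigr)+O(\epsilon^2).\label{two}
\end{equation}

\begin{itemize}
\item {\bf Theorem 4: Fix any DSe and any container, straight or not. Then $\Delta^{neq}(t,t')=O(\epsilon^2)$ for all boundary data and all $t,t'\geq0$ if and only if $\Gamma=0$ or the container is round.}
\end{itemize}

Both conditions are sufficient, by (\ref{Gam}) and (\ref{flux}). Conversely, suppose that $a,b$ are coupled and that the integral in (\ref{two}) always vanishes. Shifting $t$ and $t'$ by the same amount and differentiating, we get $Q_H(t,t')=0$ for all $t,t'>0$ and all harmonic $H$. By (\ref{Qlim}), $\partial_nu_{t'}$ is orthogonal to all smooth functions of zero mean on $\partial\Lambda$. It is therefore constant on $\partial\Lambda$ for every $t'>0$.

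This is the {\it constant flow property}. Savo proved that a compact manifold with analytic metric and smooth boundary has it if and only if it is a tube around a closed submanifold and each equidistant hypersurface has constant mean curvature \cite{Savo}.

Let $\kappa_i$ be the principal curvatures of $\partial\Lambda$, taken positive for a ball. The mean curvature at a small distance $r$ from the wall is proportional to $\sum_i\kappa_i/(1-r\kappa_i)$. Expanding in $r$, all the power sums of the $\kappa_i$ are constant, so the $\kappa_i$ are the same at all points of $\partial\Lambda$. They are non-negative, as one sees at a point where the non-periodic coordinate $x_1$ is largest.

Now unfold the periodic directions and take one component of the container. By the theorem of Levi-Civita and Segre \cite{Segre}, a complete connected hypersurface of $\mathbb R^d$ with constant principal curvatures is a hyperplane, a sphere or a round cylinder. If all $\kappa_i$ vanish, the walls are disjoint hyperplanes and the component is a slab. Otherwise the component lies on the convex side of each of its walls. Two disjoint walls cannot each enclose the other, so there is a single wall and the component is its interior. In both cases $\Lambda$ is round.

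\section{Two fields and a particle model example}

For $M=2$ and $D_1\neq D_2$, Theorem 1 can be written as $|\Lambda|^2\Delta^{(1)}=I_\theta[gH-Hg^T]/(D_2(D_2-D_1))$, where $H$ is the matrix (\ref{Gam}) and $\theta^2=D_1/D_2$. Both sides transform in the same way under $\phi\to U\phi$. Hence, in the original variables,
\begin{equation}
\Delta^{(1)}=\frac{I_\theta[H_{12}]}{|\Lambda|^2D_2(D_2-D_1)}\begin{pmatrix}-2g_{12}&g_{11}-g_{22}\\ g_{11}-g_{22}&2g_{21}\end{pmatrix}.\label{M2}
\end{equation}

We apply this to the two-dimensional gas without momentum conservation of Refs.~\cite{GL,Garrido}, with walls that exchange particles and energy. The fields are the density $\phi_1=\bar n$ and the energy density $\phi_2=\bar nT$. The potentials are $\mu_1=\log z+\mathrm{const}$, with $z=\bar n/T$, and $\mu_2=-1/T$. For a parameter $0<\omega\le1$, the transport matrices are
\begin{equation}
L=z\begin{pmatrix}T^2&2T^3\\2T^3&2(2+\omega)T^4\end{pmatrix},\qquad g=\begin{pmatrix}0&-1\\2\omega T^2&-2(1+\omega)T\end{pmatrix},
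\end{equation}
and $D_{1,2}=(1+\omega\mp\sqrt{1+\omega^2})\,T$.

Using $\partial/\partial\mu_1=z\partial_z$ and $\partial/\partial\mu_2=T^2\partial_T$ we get $\Gamma_{121}=0$ and $\Gamma_{122}=2(1-\omega)\bar nT^3$. Only the temperature of the walls matters. If the stationary temperature is $T+\epsilon T^{(1)}(x)+O(\epsilon^2)$, then $h_2=T^{(1)}/T^2$ and
\begin{equation}
\Delta^{(1)}=\frac{2(1-\omega)\,\bar n\,I_\theta[T^{(1)}]}{|\Lambda|^2\,T\sqrt{1+\omega^2}\,\bigl(1+\omega+\sqrt{1+\omega^2}\bigr)}\begin{pmatrix}1&(1+\omega)T\\(1+\omega)T&2\omega T^2\end{pmatrix}.
\end{equation}

For $0<\omega<1$ the ratio $\theta$ is smaller than one and strictly increasing in $\omega$. In a disk or between plates, the variances of the particle number and of the energy agree with local equilibrium at first order for any wall temperature. In a rectangle there is, for every $\omega\in(0,1)$, a wall temperature for which both depart from it at order $\epsilon$. The same happens in every smooth bounded planar domain other than the disk, for all but finitely many $\omega$.

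\section{Conclusions}

The first-order excess of the global fluctuations combines two independent ingredients. The model supplies the tensor $\Gamma$ and the ratios of its diffusivities, and the container supplies the probability $p_\theta$. The excess vanishes in all containers exactly for the models that satisfy (\ref{crit}). Among straight containers, it vanishes for all models exactly for plates, round cylinders and balls. Two concentric spheres with uniform reservoirs are already enough to make global fluctuations detect the long-range correlations in the linear regime.

These results concern the mesoscopic weak noise theory, and we have not derived them from a microscopic dynamics. Two questions about equal-time fluctuations remain open. We do not know whether some non-round straight container has a ratio $\theta\ne1$ at which $I_\theta$ vanishes identically; Theorem 2 shows only that there are at most finitely many. Also, for walls that are corrugated along a periodic direction we have proved the classification only with two times.

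\section*{Appendix I: Control of the expansion}

We work in the basis (\ref{modes}) and fix $q>\max(d,2)$, so that $W^{1,q}(\Lambda)\subset C(\bar\Lambda)$. The Laplacian is an isomorphism from $W_0^{1,q}$ to $W^{-1,q}$. This is standard for smooth boundaries \cite{PDE}, and for a box it follows from the periodic case by odd reflection.

Put $\mu=\mu_{eq}+\epsilon h+\nu$ and $\Psi(\epsilon,\nu)=\nabla\cdot(L(\mu)\nabla\mu)$. Near the origin, $\Psi$ is a smooth map from $\mathbb R\times W_0^{1,q}$ to $W^{-1,q}$. At the origin $\Psi=0$, the derivative $\partial_\nu\Psi=\mathrm{diag}(D_a)\nabla^2$ is invertible, and $\partial_\epsilon\Psi=0$ because $h$ is harmonic. The implicit function theorem gives a locally unique solution, with $\nu=O(\epsilon^2)$ in $W^{1,q}$. The argument is unchanged if $h$ depends smoothly on $\epsilon$, as it does when the reservoirs fix $\phi$ instead of $\mu$. It follows that
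\begin{equation}
L=\mathrm{diag}(D_a)+O(\epsilon),\quad\chi^{\pm1}=1+O(\epsilon)\ \text{ in }W^{1,q},\qquad\vec A=\epsilon\nabla\beta+O(\epsilon^2)\ \text{ in }L^q.\label{coef}
\end{equation}

On $W_0^{1,2}$ we use the norm $\|f\|_1=\|\nabla f\|$. The H\"older and Sobolev inequalities give $\|Vf\|\le K\|V\|_{L^q}\|f\|_1$. Hence multiplication by $\chi^{\pm1}$ is $1+O(\epsilon)$ as an operator on $W_0^{1,2}$. If $\mathcal B^{(1)}$ is the form $\mathcal B$ with $\nabla\beta$ in place of $\vec A$, then also
\begin{equation}
|\mathcal B^{(1)}(f,\eta)|\le K\|f\|_1\|\eta\|_1,\qquad|(\mathcal B-\epsilon\mathcal B^{(1)})(f,\eta)|\le K\epsilon^2\|f\|_1\|\eta\|_1 .\label{Bb}
\end{equation}

Equation (\ref{adj}) is equivalent to $(\partial_tf_t,\eta)=-\mathcal A_\epsilon(f_t,\eta)$, where $\mathcal A_\epsilon(f,\eta)=(\mathcal E+\mathcal B)(f,\chi^{-1}\eta)$. By (\ref{coef}), $|(\mathcal A_\epsilon-\mathcal A_0)(f,\eta)|\le K|\epsilon|\,\|f\|_1\|\eta\|_1$. Thus $\mathcal A_\epsilon$ is bounded and coercive, uniformly for small $\epsilon$. Lions' theorem \cite{PDE} gives a unique solution $f_t$, continuous in $L^2$, with $f\in L^2(dt;W_0^{1,2})$ and $\partial_tf\in L^2(dt;W^{-1,2})$. This class justifies the differentiation that leads to (\ref{exact}). Taking $\eta=f_t$ and using Poincar\'e's inequality,
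\begin{equation}
\|f_t\|\le e^{-\gamma_0t}\|f\|,\qquad\int_0^\infty dt\,\|f_t\|_1^2\le K\|f\|^2 .\label{en}
\end{equation}

Let $f^0_t$ be the solution at $\epsilon=0$ and let $\delta_t=f_t-f_t^0$. Then $\delta_0=0$ and
\begin{equation}
\frac12\frac d{dt}\|\delta_t\|^2+\mathcal A_\epsilon(\delta_t,\delta_t)=-(\mathcal A_\epsilon-\mathcal A_0)(f_t^0,\delta_t)\le K|\epsilon|\,\|f_t^0\|_1\|\delta_t\|_1 .
\end{equation}
Young's inequality and (\ref{en}) give
\begin{equation}
\sup_t\|\delta_t\|^2+\int_0^\infty dt\,\|\delta_t\|_1^2\le K\epsilon^2\|f\|^2 .\label{stab}
\end{equation}

In (\ref{exact}) we first replace $\mathcal B$ by $\epsilon\mathcal B^{(1)}$, and then $f_t,\tilde f_t$ by $f^0_t,\tilde f^0_t$. By (\ref{Bb}), (\ref{en}), (\ref{stab}) and the Cauchy--Schwarz inequality in $t$, each replacement costs at most $K\epsilon^2\|f\|\|\tilde f\|$. This proves (\ref{err}).

\section*{Appendix II: An overdetermined problem}

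Let $\Sigma\subset\mathbb R^k$, $k\ge2$, be bounded, connected and smooth, and let $v$ be given by (\ref{small}). We show that if $\partial_nv$ equals a constant $c_0$ on $\partial\Sigma$, then $\Sigma$ is a ball. The geometric argument is Serrin's \cite{Serrin}. The function $v$ does not satisfy a closed local equation, so we obtain the inequalities that the argument needs from the heat flow.

An integration by parts in $t$ gives
\begin{equation}
-\nabla^2v=w,\qquad w=\frac1{\sqrt\pi}\int_0^\infty dt\,t^{-1/2}u_t .
\end{equation}
By (\ref{grad}), the H\"older norm of exponent $1/2$ of $u_t$ is at most $Kt^{-1/4}e^{-\gamma_0t}$ for suitable constants. So $w$ is H\"older continuous on $\bar\Sigma$, and $v\in C^2(\bar\Sigma)$ by the Schauder estimates. Also $v>0$ in $\Sigma$ and $v=0$ on $\partial\Sigma$.

Fix a unit vector $e$ and a plane $\Pi=\{x\cdot e=\lambda\}$. We call $\Sigma\cap\{x\cdot e>\lambda\}$ the cap, and we write $x'$ for the mirror image of $x$. Suppose that the image of the cap lies in $\Sigma$. Then $u_t(x')-u_t(x)$ solves the heat equation in the cap, with zero initial values and non-negative boundary values. By the maximum principle,
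\begin{equation}
u_t(x')\ge u_t(x)\quad\text{in the cap}.\label{refl}
\end{equation}
Both $v$ and $w$ are superpositions of the $u_t$ with positive weights. Therefore $Z(x)=v(x')-v(x)$ satisfies $Z\ge0$ and $\nabla^2Z\le0$ in the cap.

Now decrease $\lambda$ from $\max_{\bar\Sigma}x\cdot e$ for as long as the image of the cap stays in $\Sigma$. At the final position one of two things happens \cite{Serrin}:
\begin{itemize}
\item[(a)] a point $P\in\partial\Sigma\setminus\Pi$ on the boundary of the cap has $P'\in\partial\Sigma$;
\item[(b)] at a point $P\in\partial\Sigma\cap\Pi$ the normal is orthogonal to $e$.
\end{itemize}
Let $\mathcal U$ be the component of the cap adjacent to $P$. By the strong maximum principle, either $Z>0$ or $Z\equiv0$ in $\mathcal U$. Suppose that $Z>0$.

In case (a), $Z(P)=0$ and Hopf's lemma gives $\partial_nZ(P)<0$. But the normals at $P$ and $P'$ are mirror images, so $\partial_nZ(P)=c_0-c_0=0$, a contradiction.

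In case (b) we use Serrin's corner lemma. It says that a positive superharmonic function, $C^2$ up to such a right-angled corner and zero at $P$, cannot have all its first and second derivatives equal to zero at $P$. Choose axes with $e=e_1$ and $n(P)=e_k$. Since $Z$ is odd across $\Pi$, the only derivatives to check are $\partial_1Z=-2\partial_1v$ and $\partial_1\partial_iZ=-2\partial_1\partial_iv$ for $i>1$.

On the boundary $\nabla v=c_0n$, and $e_1$ is tangent at $P$. So $\partial_1v(P)=0$ and $\partial_1\partial_iv(P)=c_0\,\partial_1n_i(P)$. For $i=k$ this vanishes because $|n|=1$. For $1<i<k$, the symmetry of the second fundamental form gives $\partial_1n_i=\partial_in_1$ at $P$. On $\partial\Sigma\cap\Pi$ we have $n_1\ge0$, since otherwise the image of the cap would leave $\Sigma$. Thus $n_1$ has a minimum at $P$ along this set, to which $e_i$ is tangent, and $\partial_in_1(P)=0$. This contradicts the corner lemma.

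Hence $Z\equiv0$ in $\mathcal U$. Since $v>0$ in $\Sigma$, the image of $\partial\mathcal U\setminus\Pi$ lies on $\partial\Sigma$. The union of $\mathcal U$, its image and their common face is then open and closed in $\Sigma$, so it is all of $\Sigma$. The final plane is therefore a symmetry plane, for every direction $e$.

All these planes contain the centroid, so $\Sigma$ is rotation invariant. Being connected, it is a ball or a shell. In a shell of radii $r_0<r_1$ the plane stops at a distance $(r_0+r_1)/2$ from the center, where it is not a symmetry plane. So $\Sigma$ is a ball.

\section*{Appendix III: The survival probability between two spheres}

We prove (\ref{cross}). Let $b_t(y)$ be the survival probability at radius $y$ in the three-dimensional ball of radius $\ell=r_1-r_0$. Let $G_t(y,z)$ be the Dirichlet heat kernel of the interval $(0,\ell)$. Then $y\,b_t(y)=\int_0^\ell dz\,G_t(y,z)\,z$. With $y=r-r_0$,
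\begin{equation}
u_t(r)=\frac{r_1y}{r\ell}\,b_t(y)+\frac{r_0(\ell-y)}{r\ell}\,b_t(\ell-y).\label{mix}
\end{equation}
Indeed, after multiplication by $r$ both sides solve the one-dimensional heat equation with the same initial and boundary values. The two weights add up to one, so they define a probability measure $\pi_r$ on the points $y$ and $\ell-y$.

Put $\sigma_t(y)=-y\,\partial_tb_t(y)=-\ell\,\partial_zG_t(y,\ell)$, which is positive by Hopf's lemma. By (\ref{mix}), $\partial_r(r^2\partial_ru_t)=r^2\partial_tu_t<0$. As $u_t$ vanishes at both walls, it first increases and then decreases.

\subsection*{1. A monotone ratio}

For $y<y'$ and $z<z'$ the Karlin--McGregor inequality \cite{KM} states that
\begin{equation}
G_t(y,z)\,G_t(y',z')\ge G_t(y,z')\,G_t(y',z).
\end{equation}
Fix $t'>t$. Divide by $\ell-z'$, let $z'\to\ell$, and integrate against $\sigma_{t'-t}(z)$. We obtain $\sigma_{t'}(y)\sigma_t(y')\ge\sigma_t(y)\sigma_{t'}(y')$, so $\sigma_{t'}/\sigma_t$ is non-increasing. This ratio is real analytic. It is not constant, because the sine series of $\sigma_t$ contains modes with different decay rates. It is therefore strictly decreasing.

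The radial heat equation gives $-y^2\partial_yb_t=\int_0^ydz\,z\,\sigma_t(z)>0$. Thus
\begin{equation}
\mathcal R(y)=\frac{\partial_yb_{t'}(y)}{\partial_yb_t(y)}
\end{equation}
is the average of $\sigma_{t'}/\sigma_t$ over $(0,y)$ with the positive weight $z\sigma_t(z)$. It is strictly decreasing too.

\subsection*{2. Comparison of two radii}

Suppose that $u_t(r_-)=u_t(r_+)$ with $r_0<r_-<r_+<r_1$. We first show that $r_-+r_+<r_0+r_1$. Otherwise, the plane $x_1=(r_-+r_+)/2$ cuts off a cap whose image lies in the shell. Part of the curved boundary of this cap is sent to the interior, so (\ref{refl}) is strict by the strong maximum principle. At $x=r_+e_1$ it would give $u_t(r_-)>u_t(r_+)$.

With $y_\pm=r_\pm-r_0$ we therefore have $y_-<y_+<\ell-y_-$. Both atoms of $\pi_{r_+}$ lie strictly between the two atoms of $\pi_{r_-}$. The function
\begin{equation}
N(y)=\pi_{r_-}([0,y])-\pi_{r_+}([0,y])
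\end{equation}
vanishes outside $[y_-,\ell-y_-)$. On this interval it is non-increasing, starts positive and ends negative. Choose $y_*$ in the interval such that $N\ge0$ to its left and $N\le0$ to its right.

Since $b_t(\ell)=0$, eq.~(\ref{mix}) gives
\begin{equation}
u_t(r_-)-u_t(r_+)=\int_0^\ell dy\,(-\partial_yb_t)\,N,
\end{equation}
and the same identity holds at time $t'$. The left side vanishes at time $t$. Subtracting $\mathcal R(y_*)$ times the first identity from the second,
\begin{equation}
u_{t'}(r_-)-u_{t'}(r_+)=\int_0^\ell dy\,(-\partial_yb_t)\,\bigl[\mathcal R(y)-\mathcal R(y_*)\bigr]\,N(y)>0,
\end{equation}
which is (\ref{cross}).

\begin{thebibliography}{99}
\bibitem{Spohn} Spohn, H., {\it Long range correlations for stochastic lattice gases in a non-equilibrium steady state}, Journal of Physics A {\bf 16}, 4275 (1983).
\bibitem{OZS} Ortiz de Z\'arate, J.M. and Sengers, J.V., {\it Hydrodynamic Fluctuations in Fluids and Fluid Mixtures}, Elsevier (2006).
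\bibitem{Pozo} del Pozo, J.J., Garrido, P.L. and Hurtado, P.I., {\it Probing local equilibrium in nonequilibrium fluids}, Physical Review E {\bf 92}, 022117 (2015).
\bibitem{LY} Lin, K.K. and Young, L.-S., {\it Correlations in nonequilibrium steady states of random halves models}, Journal of Statistical Physics {\bf 128}, 607 (2007); arXiv:cond-mat/0610021.
\bibitem{MFT} Bertini, L., De Sole, A., Gabrielli, D., Jona-Lasinio, G. and Landim, C., {\it Macroscopic fluctuation theory}, Reviews of Modern Physics {\bf 87}, 593 (2015).
\bibitem{DLS} Derrida, B., Lebowitz, J.L. and Speer, E.R., {\it Large deviation of the density profile in the steady state of the open symmetric simple exclusion process}, Journal of Statistical Physics {\bf 107}, 599 (2002); Bertini, L., Gabrielli, D. and Lebowitz, J.L., {\it Large deviations for a stochastic model of heat flow}, ibid. {\bf 121}, 843 (2005).
\bibitem{BD} Bodineau, T. and Derrida, B., {\it A perturbative approach to the macroscopic fluctuation theory}, Journal of Statistical Physics {\bf 192}, 51 (2025).
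\bibitem{SS} Saha, S. and Sadhu, T., {\it Steady-state density large deviations in driven diffusive systems}, arXiv:2501.03164.
\bibitem{multi} Larralde, H. and Sanders, D.P., {\it Long-range correlations in a simple stochastic model of coupled transport}, Journal of Physics A {\bf 42}, 335002 (2009); Vanicat, M., {\it Exact solution to integrable open multi-species SSEP and macroscopic fluctuation theory}, arXiv:1610.08388.
\bibitem{MKKT} Metzger, J., Kafri, Y., Kardar, M. and Tailleur, J., {\it Generic long-range correlations in conserved nonequilibrium mixtures}, arXiv:2606.14651.
\bibitem{Garrido} Garrido, P.L., {\it Correlations in nonequilibrium diffusive systems}, Physical Review E {\bf 106}, 024107 (2022); arXiv:2105.01377.
\bibitem{Serrin} Serrin, J., {\it A symmetry problem in potential theory}, Archive for Rational Mechanics and Analysis {\bf 43}, 304 (1971); Fraenkel, L.E., {\it An Introduction to Maximum Principles and Symmetry in Elliptic Problems}, Cambridge University Press (2000).
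\bibitem{Savo} Savo, A., {\it Geometric rigidity of constant heat flow}, Calculus of Variations and Partial Differential Equations {\bf 57}, 156 (2018), arXiv:1709.03447; {\it Heat flow, heat content and the isoparametric property}, Mathematische Annalen {\bf 366}, 1089 (2016).
\bibitem{parabolic} Alessandrini, G. and Garofalo, N., {\it Symmetry for degenerate parabolic equations}, Archive for Rational Mechanics and Analysis {\bf 108}, 161 (1989); Cavallina, L. and Pinamonti, A., {\it A discrete-time overdetermined problem for the heat equation}, arXiv:2604.20430.
\bibitem{PDE} For the heat semigroup bounds: Lunardi, A., {\it Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser (1995). For the $W^{1,q}$ theory: Simader, C.G., {\it On Dirichlet's Boundary Value Problem}, Springer (1972). For weak parabolic solutions: Lions, J.-L. and Magenes, E., {\it Non-Homogeneous Boundary Value Problems and Applications I}, Springer (1972).
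\bibitem{vdBG} van den Berg, M. and Gilkey, P.B., {\it Heat content asymptotics of a Riemannian manifold with boundary}, Journal of Functional Analysis {\bf 120}, 48 (1994); Gilkey, P.B., {\it Asymptotic Formulae in Spectral Geometry}, Chapman \& Hall/CRC (2004).
\bibitem{BPS} Bl{\aa}sten, E., P\"aiv\"arinta, L. and Sylvester, J., {\it Corners always scatter}, Communications in Mathematical Physics {\bf 331}, 725 (2014).
\bibitem{Segre} See Cecil, T.E. and Ryan, P.J., {\it Geometry of Hypersurfaces}, Springer (2015), Chapter 3.
\bibitem{GL} Garrido, P.L. and Lebowitz, J.L., {\it Diffusion equations from kinetic models with non-conserved momentum}, Nonlinearity {\bf 31}, 5441 (2018).
\bibitem{KM} Karlin, S. and McGregor, J., {\it Coincidence probabilities}, Pacific Journal of Mathematics {\bf 9}, 1141 (1959).
\end{thebibliography}
\end{document}
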